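\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Triangular Schlesinger systems and periods: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dragovi\'c, Gontsov and Shramchenko showed that periods on superelliptic curves give upper triangular solutions of the
Schlesinger system whose exponents form arithmetic progressions with a common rational difference. We prove their theorem
with one commutator and one differentiation. The $i$-th period is differentiated in a coordinate centred at the $i$-th
branch point, which produces all the equations for the $i$-th matrix at once. We also give a short proof of their count
of independent solutions, and correct the count in a resonant case.
\end{abstract}

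\tableofcontents

\section{Introduction}

The subject of this note is the Schlesinger system \cite{Sch}
\begin{equation}\label{Schl}
dB^{(i)}=\sum_{j\ne i}\,[B^{(j)},B^{(i)}]\,\frac{d(a_i-a_j)}{a_i-a_j},\qquad i=1,\ldots,N.
\end{equation}
The unknowns are $(p\times p)$-matrices, and $a=(a_1,\ldots,a_N)$ ranges over a small polydisc $D\subset\mathbb C^N$ on
which the coordinates are pairwise distinct. A solution defines an isomonodromic deformation of the Fuchsian system
$$
\frac{dy}{dz}=\sum_{i=1}^N\frac{B^{(i)}(a)}{z-a_i}\,y .
$$
The eigenvalues $\beta_i^1,\ldots,\beta_i^p$ of $B^{(i)}$ stay constant and are known as the {\it exponents}. We are
concerned with upper triangular solutions for which $\beta_i^k-\beta_i^{k+1}$ is one and the same rational number $q=n/m$.

B.\,Dubrovin and M.\,Mazzocco \cite{DM} reduced the triangular Schlesinger system to linear systems of Lauricella type,
and R.\,Gontsov and V.\,Leksin \cite{GL} gave integral representations of its solutions for $p=2,3$. Solutions in
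hyperelliptic periods were found for $p=2$ by V.\,Dragovi\'c and V.\,Shramchenko \cite{DS}. Leksin \cite{Le1} obtained
hypergeometric and hyperelliptic integral solutions with exponents in arithmetic progression; see also \cite{Le2}.
The theorem we reprove is the main result of Dragovi\'c, Gontsov and Shramchenko \cite[Theorem 1]{DGS}: for every $p$,
periods on the curve
$$
w^m=P(z):=(z-a_1)\cdots(z-a_N)
$$
give triangular solutions of \eqref{Schl}. It is quoted by A.\,Al Ghabra, B.\,Pich\'e and Shramchenko \cite{APS}, who go
on to solve the corresponding Fuchsian system.

The proof in \cite{DGS} is the simplest one of the full theorem known to us (of \cite{Le1,Le2} we have seen only the
abstracts). It is elementary and has five steps:
\begin{enumerate}
\item split \eqref{Schl} into $p(p-1)/2$ inhomogeneous linear systems;
\item cancel the inhomogeneous terms by pairing indices;
\item replace each remaining system by its equations for $\partial b_i/\partial a_j$, $j\ne i$, together with a
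conservation law for the sum of its unknowns $b_1,\ldots,b_N$;
\item verify the former by differentiation and partial fractions;
\item verify the latter by exhibiting an exact differential.
\end{enumerate}
In our proof, steps 1 and 2 become a single commutator, and steps 3 and 5 are not needed. Those two steps are there to
handle $\partial b_i/\partial a_i$: at fixed $z$, this derivative produces a factor $(z-a_i)^{-2}$, which partial
fractions cannot remove. We hold $z-a_i$ fixed instead. That factor then never appears, and the computation of step 4
gives the entire system.

The scalar identity that results, formula \eqref{JP} below, is classical. It says that Euler integrals solve the
Jordan--Pochhammer system, a special case of the hypergeometric solutions of the Knizhnik--Zamolodchikov equations
\cite{SV}. Its usual proof also discards an exact term by Stokes' theorem; see A.\,Varchenko \cite[\S3]{Va}. Shifting the
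integration variable is itself a standard device for Euler integrals. Our contribution is the shorter route to the theorem
of \cite{DGS}.

Theorem \ref{main} is stated in Section \ref{s:statement} and proved in Section \ref{s:proof}. Section \ref{s:count},
which is not needed for that proof, treats the companion result \cite[Theorem 2]{DGS} on the number of independent
solutions. There one first order equation for a rational function replaces three separate arguments on the curve, and it
shows that the published count must be lowered by one in a resonant case. Our references to \cite{DGS} follow the arXiv
text. Neither proof relies on any of the results cited above.

\section{Upper triangular solutions of the Schlesinger system}

\subsection{Exponents in arithmetic progression and the period formula}\label{s:statement}

Let $N,p\geqslant2$, let $n\ne0$ and $m>0$ be coprime integers, and put $q=n/m$. On the curve
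$$
C_a=\{(z,w)\in\mathbb C^2\mid w^m=P(z),\ w\ne0\}
$$
we have the holomorphic differentials
$$
\Omega_i^{(r)}=\frac{w^{rn}\,dz}{z-a_i},\qquad i=1,\ldots,N,\quad r=1,\ldots,p-1 .
$$

Cycles on nearby curves are identified in the usual way. A loop on $C_{a^0}$ is a loop $\ell$ in the $z$-plane, avoiding
the points $a_j^0$, with a branch of $w$ that closes up along it. For $a$ near $a^0$ and small $c$, the translate $\ell+c$
with the nearby branch of $w$ is a loop on $C_a$. Varying $c$ is a homotopy, so the class of this loop does not depend
on $c$. Taking $c=0$ keeps the contour fixed in the $z$-plane, and taking $c=a_i-a_i^0$ keeps it fixed in the plane of
$z-a_i$.

\begin{theorem}[\cite{DGS}]\label{main}
Let $\beta_i^k$ be constants with $\beta_i^k-\beta_i^{k+1}=q$ for all $i$ and $k$. Take any cycles
$\gamma_1,\ldots,\gamma_{p-1}\in H_1(C_a,\mathbb C)$, independent of $a$, and set
$$
b_i^{(r)}(a)=\oint_{\gamma_r}\Omega_i^{(r)} .
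$$
Then the upper triangular matrices $B^{(i)}$ with diagonal $\beta_i^1,\ldots,\beta_i^p$ and with $(k,l)$-entry
$b_i^{(l-k)}$ for $l>k$ solve the system \eqref{Schl}.
\end{theorem}

\begin{remark}\label{cases}
{\rm Let $X_a$ be the compact Riemann surface of the curve. In \cite{DGS} the cycles lie on
\begin{enumerate}
\item[(a)] $X_a$, if $n>0$ and $\gcd(m,N)=1$;
\item[(b)] $X_a$ minus the points over $z=\infty$, if $n>0$ and $\gcd(m,N)>1$;
\item[(c)] $X_a$ minus the points $(a_j,0)$, if $n<0$.
\end{enumerate}
Each of these surfaces is $C_a$ with finitely many points added, and a cycle can be moved off a finite set. So Theorem
\ref{main} contains all three cases. The cases serve only to make the periods independent of how the cycle is moved: the
added points are not poles of $\Omega_i^{(r)}$, except in (a), where there is a single pole and hence no residue.}
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

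Let $S$ have ones just above the diagonal and zeros elsewhere, and let $H={\rm diag}(0,-q,\ldots,-(p-1)q)$. Then
$B^{(i)}=\beta_i^1I+H+\sum_r b_i^{(r)}S^r$. The powers of $S$ commute and $[H,S^r]=rq\,S^r$, so
\begin{equation}\label{comm}
[B^{(j)},B^{(i)}]=\sum_{r} rq\,\bigl(b_i^{(r)}-b_j^{(r)}\bigr)S^r .
\end{equation}
Fix $i$, put $u=z-a_i$, and keep the contours fixed in the $u$-plane. Now $\Omega_i^{(r)}=w^{rn}du/u$, where
$w^m=u\prod_{j\ne i}(u+a_i-a_j)$. Differentiating in $a$ under the integral sign, we get
\begin{equation}\label{JP}
\begin{split}
db_i^{(r)}&=rq\sum_{j\ne i}\biggl(\oint_{\gamma_r}\frac{w^{rn}\,du}{u\,(u+a_i-a_j)}\biggr)d(a_i-a_j)\\
&=rq\sum_{j\ne i}\bigl(b_i^{(r)}-b_j^{(r)}\bigr)\frac{d(a_i-a_j)}{a_i-a_j},
\end{split}
\end{equation}
since $\dfrac{a_i-a_j}{u\,(u+a_i-a_j)}=\dfrac1{z-a_i}-\dfrac1{z-a_j}$. Multiply \eqref{JP} by $S^r$ and sum over $r$.
By \eqref{comm}, the result is \eqref{Schl}. \hfill$\Box$

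\subsection{The number of independent solutions}\label{s:count}

Fix $r$ and $a$, and let $V_r\subset\mathbb C^N$ be the space of period vectors
$$
\Bigl(\oint_\gamma\Omega_1^{(r)},\ldots,\oint_\gamma\Omega_N^{(r)}\Bigr),\qquad\gamma\in H_1(C_a,\mathbb C).
$$
By Remark \ref{cases}, it is the column space of the period matrix of \cite{DGS}. A solution of the linear system
\eqref{JP} is determined by its value at one point. So, for given exponents, the family in Theorem \ref{main} has
$\sum_r\dim V_r$ parameters.

\begin{theorem}\label{count}
Put $\sigma=rq$. Then
$$
\dim V_r=\begin{cases}
0 & \text{if $\sigma$ is a positive integer},\\
N-2 & \text{if $\sigma<0$, $\sigma\notin\mathbb Z$ and $N\sigma\in\mathbb Z$},\\
N-1 & \text{otherwise}.
\end{cases}
$$
\end{theorem}

We call the second case {\it resonant}. As in \cite{DGS}, the proof uses the cyclic symmetry of the curve. The comparison
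of pole orders and degrees is the standard one from twisted de Rham cohomology \cite{AK}.

{\it Proof.} If $\sigma$ is a positive integer, each $\Omega_i^{(r)}$ is a polynomial times $dz$, and $V_r=0$. Assume
that it is not. We have $\dim V_r=N-\dim K$, where $K$ consists of the $\alpha\in\mathbb C^N$ for which
$\varphi_\alpha=\sum_i\alpha_i\Omega_i^{(r)}$ has no periods on $C_a$.

For $\alpha\in K$ write $\varphi_\alpha=dy$. The function $y$ is holomorphic on $C_a$, and it is meromorphic on $X_a$
because $\varphi_\alpha$ is. With $\varepsilon=e^{2\pi{\bf i}/m}$, the average
$\frac1m\sum_{k=1}^{m}\varepsilon^{-krn}y(z,\varepsilon^kw)$ is another primitive of $\varphi_\alpha$. It has the form
$w^{rn}R(z)$, with $R$ rational and without finite poles outside the $a_i$. Thus $\alpha\in K$ if and only if some such
$R$ satisfies
\begin{equation}\label{L}
LR:=R'+\sigma R\sum_{i=1}^N\frac1{z-a_i}=\sum_{i=1}^N\frac{\alpha_i}{z-a_i}.
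\end{equation}
A pole of $R$ of order $k\geqslant1$ at $a_i$ would give $LR$ a pole of order $k+1$, since $\sigma-k\ne0$. So $R$ is a
polynomial. For a polynomial $R$, the function $LR$ has the form required in \eqref{L} exactly when it vanishes at
infinity. Hence $K\cong L(W)$, where $W$ is the space of polynomials with this property.

The constants lie in $W$, and $L1\ne0$. If $R$ is monic of degree $d\geqslant1$, then
$LR=(d+N\sigma)z^{d-1}+O(z^{d-2})$, so $R\in W$ forces $d=-N\sigma$. Therefore $\dim K=1$ unless $-N\sigma$ is a positive
integer.

If it is, then $P^{-\sigma}=z^{-N\sigma}\prod_i(1-a_i/z)^{-\sigma}$ is a Laurent series at infinity, annihilated by $L$.
Its polynomial part $R_0$ satisfies $LR_0=O(z^{-2})$, so $W$ has the basis $1,R_0$. The solutions of $LR=0$ are the
multiples of $P^{-\sigma}$, which is a polynomial exactly when $\sigma\in\mathbb Z$. So $\dim K=1$ if
$\sigma\in\mathbb Z$, and $\dim K=2$ otherwise. \hfill$\Box$

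Theorem 2 of \cite{DGS} asserts the value $N-1$ whenever $\sigma$ is not a positive integer. The following example
confirms directly that the resonant case must be excepted.

\begin{example}
{\rm Let $N=m=2$, $n=-1$ and $r=1$, so that $w^2=(z-a_1)(z-a_2)$. Then
$$
\Omega_1^{(1)}=\frac{dz}{w\,(z-a_1)}=\frac2{a_2-a_1}\,d\Bigl(\frac w{z-a_1}\Bigr),
$$
and $\Omega_2^{(1)}$ is exact by symmetry. All periods vanish, although $N-1=1$.}
\end{example}

The gap in \cite{DGS} lies in the last case of the proof of that theorem. It passes to a curve $\widehat w^{\,s_1}=P(z)$
with $s_1$ dividing $N$, and for such a curve the hypothesis of the preceding case fails. The explicit rational and
algebraic solutions of Painlev\'e VI and Garnier systems in \cite{DGS} have $n>0$ or $m=1$, and are not affected.

\begin{remark}
{\rm In the resonant case an open contour supplies the missing solution. A.\,Nakayashiki, S.\,Pakuliak and V.\,Tarasov
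\cite{NPT} met the same need for open contours in the Knizhnik--Zamolodchikov equations at level zero.

Let $\delta$ be a lift to $C_a$ of a path that comes from infinity along a ray, encircles $a_1$ alone once, and returns
along the same ray. The integrands are $O(|z|^{N\sigma-1})$ with $N\sigma<0$. So the integrals along $\delta$ converge,
may be differentiated in $a$, and are unchanged by small translations of the path. The proof of Theorem \ref{main}
therefore remains valid when a multiple of $\delta$ is added to $\gamma_r$.

The function $w^{rn}R_0$ has non-zero limits at the two ends of $\delta$, with ratio $e^{\pm2\pi{\bf i}\sigma}\ne1$. Its
differential is thus a $\varphi_\alpha$ with $\alpha\in K$ and $\int_\delta\varphi_\alpha\ne0$. Hence the vector of
integrals along $\delta$ lies outside $V_r$, and adjoining it restores the dimension $N-1$.}
\end{remark}

\end{document}
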